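# Single-Letter Solutions of the Mismatched Rate-Distortion Problem via Auxiliary Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lossy compression in which the encoder selects the nearest codeword under a distortion measure $d_0$, while performance is judged by another measure $d_1$. We derive a single-letter lower bound on the resulting distortion-rate function by letting one codebook serve several coupled sources, whose selected codewords are ordered with probability one. The bound is tight for every binary source. Its Gaussian counterpart is tight for every Gaussian vector source with quadratic $d_0$ and $d_1$. Both statements hold at all rates. We then show that the binary result cannot be extended to any larger finite alphabet. Already for a ternary source and a binary reconstruction, no single-letter formula with bounded auxiliary alphabets gives the distortion-rate function, even to within a constant factor.

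## I. Introduction

A lossy compressor is often tied to a search rule that its designer cannot change, such as nearest-neighbour search, while its output is judged by a different criterion. Lapidoth [1] formalized this situation in 1997. The encoder minimizes $d_0$, the true distortion is $d_1$, and only the codebook can be optimized. The least distortion attainable at rate $R$ is the mismatched distortion-rate function $D(R)$. It is the source coding counterpart of the mismatch capacity [2], and the basic question is whether it has a single-letter characterization.

For a memoryless source $P$, random coding gives [1]

$$D(R)\le \min_Q\ \max\Big\{\mathbb E_{\tilde P}\,d_1:\ \tilde P\in \operatorname*{arg\,min}_{\tilde P_X=P,\ \tilde P_{\hat X}=Q,\ I_{\tilde P}(X;\hat X)\le R}\mathbb E_{\tilde P}\,d_0\Big\}. \tag{1}$$

Lapidoth also proved that the multi-letter versions of his bound converge to the optimum. Kanabar and Scarlett [3] improved on (1) using superposition and parallel codes, and gave achievability results for general alphabets.

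In the converse direction, Shannon's distortion-rate function is a lower bound that ignores $d_0$. Le Treust and Tomala recast the problem as a game in which the decoder commits to a possibly randomized strategy [4]. They gave a converse bound in [5], and announced a single-letter characterization in [6]. Theorem 4 below shows that no characterization with bounded auxiliary alphabets holds for all finite sources, even if the decoder may randomize.

Our method has a counterpart in channel coding. Somekh-Baruch [7], sharpening a bound of Kangarshahi and Guillén i Fàbregas [8], sends one codeword to the true receiver and to an auxiliary one. The two outputs are coupled so that the metric comparisons at the two receivers are *surely* ordered, for every codebook. We use a similar coupling at the encoder, and borrow the terminology of [7]. One codebook serves the true source and several auxiliary sources, and the encoder's rule orders its responses to them surely. This yields:

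1. a single-letter lower bound for all finite alphabets (Theorem 1);
2. the exact value of $D(R)$ for every binary source (Theorem 2);
3. the exact value of $D(R)$ for every Gaussian vector source with quadratic $d_0,d_1$ (Theorem 3);
4. a proof that no formula exists for any larger finite source alphabet (Theorem 4).

Thus, for a nontrivial reconstruction alphabet, the finite-alphabet problem has a single-letter solution if and only if the source has at most two letters.

Several other ideas are borrowed. The description of an optimizing agent through prices or a convex potential is classical in mechanism design [9]. The Gaussian code is a many-layer version of the superposition codes of [3]. Lemma 1 adapts the planting proof of the spread lemma by Mossel, Niles-Weed, Sun and Zadik [10]. Mathematical logic has been applied to single-letter characterizations by Agarwal [11] and Li [12]; our tool is Wilkie's theorem [13].

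Section II fixes notation and Section III states the problem. Section IV contains the results and examples, and Section V concludes. Two proofs are deferred to the Appendix.

## II. Notation

Logarithms are natural, $h$ is the binary entropy function, and $[n]=\{1,\dots,n\}$. Sequences of length $n$ are written in boldface. The variable $T$ is uniform on $[n]$ and independent of everything else. A random subset of $[n]$ has *density* $p$ if it contains each element independently with probability $p$. We write $S\succeq0$ or $S\succ0$ when $S$ is symmetric and positive semidefinite or definite, and $\|\cdot\|_F$ is the Frobenius norm.

## III. Problem Setup

The source $\mathbf X$ is i.i.d. with law $P$ on $\mathcal X$. Except in the Gaussian case, the alphabets $\mathcal X,\hat{\mathcal X}$ are finite and $P$ has full support. The measures $d_0,d_1:\mathcal X\times\hat{\mathcal X}\to[0,\infty)$ extend additively to sequences.

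A codebook is a list $\hat{\mathbf x}(1),\dots,\hat{\mathbf x}(M)$ in $\hat{\mathcal X}^n$, of rate $\frac1n\log M$. The encoder outputs the least index $J$ minimizing $d_0(\mathbf X,\hat{\mathbf x}(j))$, and $\hat{\mathbf X}=\hat{\mathbf x}(J)$. The distortion of the codebook is $\mathbb E\,d_1(X_T,\hat X_T)$. For $R>0$, $D(R)$ is the infimum of the limit superior of the distortion, over sequences of codebooks whose rates have limit superior at most $R$.

**Ties.** All results also hold when ties are broken uniformly or in the worst way. Our achievability proofs allow any rule. Our converses hold for every ordering of the codebook, so they apply to both alternatives.

**Post-processing.** In [1] the decoder may replace the selected codeword by another sequence. This is the special case $\hat{\mathcal X}=\hat{\mathcal X}_0\times\hat{\mathcal X}_1$ in which $d_0$ depends only on the first component and $d_1$ only on the second.

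We use one standard consequence of memorylessness. If a sequence $\mathbf U$, jointly distributed with $\mathbf X$, takes at most $N$ values, then

$$I(X_T;U_T)\le\tfrac1n I(\mathbf X;\mathbf U)\le \tfrac1n\log N. \tag{2}$$

**Definition 1.** Fix finite alphabets. A *single-letter formula* is a real function of $(P,d_0,d_1,R)$ whose graph is first-order definable, with real constants, in $(\mathbb R,+,\cdot,<,\exp)$.

This includes every finite nesting of infima and suprema, over distributions on alphabets of bounded size, of expressions in entropies, divergences and expectations. In particular it includes (1) and its $k$-letter version for each fixed $k$.

## IV. Main Results

### A. Surely Ordered Test Channels

**Definition 2.** A map $\phi:\mathcal X\to\hat{\mathcal X}$ is *priced* if there is $\pi:\hat{\mathcal X}\to\mathbb R$ such that, for every $x$, the letter $\phi(x)$ is the unique minimizer of $d_0(x,\cdot)+\pi(\cdot)$. A test channel $V$ is *surely ordered* if $V(\hat x|x)=\Pr\{\phi(x)=\hat x\}$ for some random priced map $\phi$.

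The surely ordered channels form a polytope $\mathcal V(d_0)$, which contains the constant channels. Define

$$\underline D(R)=\min\big\{\mathbb E_{P\times V}\,d_1:\ V\in\mathcal V(d_0),\ I(P\times V)\le R\big\}. \tag{3}$$

This function is convex, and hence continuous for $R>0$.

**Theorem 1.** *For all finite alphabets and all $R>0$, $D(R)\ge\underline D(R)$.*

*Proof.* Fix a codebook and a position $i$. Consider the $|\mathcal X|$ auxiliary sources obtained from $\mathbf X$ by overwriting $X_i$ with each letter $x$. Encode all of them with the same codebook, and let $\phi_i(x)$ be the $i$-th letter of the codeword selected for the source carrying $x$.

Choose $\epsilon>0$ so small that, for every $\mathbf x$, the selected index is the unique minimizer of $d_0(\mathbf x,\hat{\mathbf x}(j))+\epsilon j$. Put

$$\pi(a)=\min_{j:\ \hat x_i(j)=a}\Big[\epsilon j+\sum_{l\ne i}d_0(X_l,\hat x_l(j))\Big],$$

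with a sufficiently large value if no such $j$ exists. Then $\phi_i(x)$ is the unique minimizer of $d_0(x,\cdot)+\pi(\cdot)$. So $\phi_i$ is surely priced, and it does not depend on $X_i$.

Since $\hat X_T=\phi_T(X_T)$ and $\phi_T$ is independent of $X_T$, the channel from $X_T$ to $\hat X_T$ is in $\mathcal V(d_0)$. By (2), the distortion is at least $\underline D(\frac1n\log M)$. Continuity completes the proof. ∎

**Remark.** The vector $(\phi_T(x))_{x\in\mathcal X}$ plays the role of the broadcast channel output in [7]. In both cases a restriction on the support of a coupling constrains its marginals, whatever the codebook.

### B. Binary Sources

Let $\mathcal X=\{0,1\}$ and put $s(a)=d_0(0,a)-d_0(1,a)$. A map with $\phi(0)=a\ne b=\phi(1)$ is priced exactly when $\pi(b)-\pi(a)$ can be placed strictly between $d_0(0,a)-d_0(0,b)$ and $d_0(1,a)-d_0(1,b)$, in that order. This means $s(a)<s(b)$. Hence $V\in\mathcal V(d_0)$ if and only if $V(\cdot|0)$ and $V(\cdot|1)$ have a coupling supported on

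$$\{(a,b):\ a=b\ \text{ or }\ s(a)<s(b)\}. \tag{4}$$

**Theorem 2.** *If $|\mathcal X|=2$, then $D(R)=\underline D(R)$ for all finite $\hat{\mathcal X}$, all $P,d_0,d_1$ and all $R>0$.*

*Proof.* Let $V$ attain (3). We split $V$ into binary-output channels at no cost in rate, and then implement each of them.

*Step 1: splitting.* Among the couplings supported on (4), let $\mu$ have the largest diagonal mass. No letter $b$ has both $\mu(a,b)>0$ and $\mu(b,c)>0$ with $a,c\neq b$. Otherwise we could move mass from these two pairs to $(a,c)$ and $(b,b)$.

Put $\Delta(a)=V(a|1)-V(a|0)$. It follows that the off-diagonal mass of $\mu$ leads from letters with $\Delta<0$ to letters with $\Delta>0$, and that the total at each letter $a$ is $|\Delta(a)|$.

Generate $U$ from $\hat X$ as follows. If $\Delta(\hat X)=0$, let $U=\hat X$. Otherwise let $U$ be an off-diagonal pair $(a,b)$ containing $\hat X$, chosen with probability $\mu(a,b)/|\Delta(\hat X)|$.

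When $X$ changes from $0$ to $1$, the conditional probability of $\{U=(a,b),\hat X=b\}$ increases by $\mu(a,b)$. That of $\{U=(a,b),\hat X=a\}$ decreases by the same amount. So $U$ is independent of $X$. Since $X-\hat X-U$ is a Markov chain,

$$I(X;\hat X|U)=I(X;\hat X)\le R. \tag{5}$$

Given $U$, either $\hat X$ is constant, or it lies in a pair $\{a,b\}$ with $s(a)<s(b)$, and $b$ is strictly more likely under $X=1$ than under $X=0$.

*Step 2: one pair.* Take such a binary channel, with output law $Q$. Let $I(\nu)$ be the mutual information of the joint law with marginals $P,Q$ and $\Pr\{X=1,\hat X=b\}=\nu$. Our channel has $\nu=\nu^*>P(1)Q(b)$. The function $I(\nu)$ is strictly increasing for $\nu\ge P(1)Q(b)$.

Let $N(\mathbf x,\hat{\mathbf x})$ count the positions carrying the pair $(1,b)$. The covering lemma [14] gives constant-composition codebooks in $\{a,b\}^n$, with compositions tending to $Q$ and rate at most $I(\nu^*)+\epsilon$, such that some codeword has $N\ge n(\nu^*-\epsilon)$ with probability tending to one.

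On such a codebook, $d_0(\mathbf x,\hat{\mathbf x})$ equals $-(s(b)-s(a))N$ plus a term that does not depend on the codeword. The encoder therefore maximizes $N$, and

$$\Pr\{X_T=1,\hat X_T=b\}\ge\nu^*-\epsilon-o(1).$$

By (2), also $I(X_T;\hat X_T)\le I(\nu^*)+\epsilon$. These two inequalities force the law of $(X_T,\hat X_T)$ to approach the target as $n\to\infty$ and then $\epsilon\to0$.

*Step 3: time sharing.* Divide the block into segments in proportion to $P_U$. Use the product of the codebooks of Step 2, with a single codeword on the constant segments. The encoder minimizes separately on each segment. By (5) the rate is at most $R+\epsilon+o(1)$, and the distortion approaches $\underline D(R)$. A diagonal argument gives $D(R)\le\underline D(R)$, and Theorem 1 gives the reverse inequality. ∎

### C. Gaussian Sources

Let $X\sim\mathcal N(0,I_k)$, $\hat{\mathcal X}=\mathbb R^\ell$, and

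$$d_\nu(x,\hat x)=\|A_\nu x-B_\nu\hat x\|^2,\qquad \nu=0,1,$$

for arbitrary real matrices of compatible sizes. Any source covariance can be absorbed into $A_0,A_1$. The model includes weighted squared errors, remote sources and post-processing.

Put $G=A_0^{\mathsf T}B_0$, and let $\Pi$ be the orthogonal projector onto the column space of $G$. The counterpart of $\mathcal V(d_0)$ is the cone

$$\mathcal K=\{K\in\mathbb R^{\ell\times k}:\ K\Pi=K,\ GK\succeq0\}.$$

Recall that $GK\succeq 0$ includes the requirement that $GK$ be symmetric.

**Theorem 3.** *For every $R>0$,*

$$D(R)=\inf\Big\{\|A_1-B_1K\|_F^2+\operatorname{tr}\big(B_1K\Lambda^{-1}K^{\mathsf T}B_1^{\mathsf T}\big)\Big\}, \tag{6}$$

*where the infimum is over $K\in\mathcal K$ and $k\times k$ matrices $\Lambda\succ0$ with $\frac12\log\det(I+\Lambda)\le R$.*

The objective is the distortion of the test channel $\hat X=K(X+\tilde N)$, where $\tilde N\sim\mathcal N(0,\Lambda^{-1})$. Without the restriction $K\in\mathcal K$, (6) is Shannon's function.

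*Proof.* Achievability is proved in Appendix A. For the converse, fix a codebook of rate $R_n$ and let $K=\mathbb E[\hat X_TX_T^{\mathsf T}]$. The selected index attains

$$\Phi(\mathbf x)=\max_j\sum_i\Big(x_i^{\mathsf T}G\hat x_i(j)-\tfrac12\|B_0\hat x_i(j)\|^2\Big). \tag{7}$$

It depends only on the vectors $\Pi x_i$, so $K\Pi=K$.

Now encode the auxiliary sources $\mathbf X+\mathbf w$, for all $\mathbf w\in\mathbb R^{nk}$, with the same codebook. The optimal value $\Phi(\mathbf X+\mathbf w)$ is surely convex in $\mathbf w$. Its expectation is therefore convex, and it is smooth. Differentiating once on $\Phi$ and once on the Gaussian density shows that its Hessian at zero is $\mathbb E[\nabla\Phi(\mathbf X)\mathbf X^{\mathsf T}]$.

Almost surely, the $i$-th block of $\nabla\Phi(\mathbf X)$ is $G\hat X_i$. So $GK$ is the average of the diagonal blocks of this Hessian, and $GK\succeq0$. Thus $K\in\mathcal K$.

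Let $\hat X'$ be $\hat X_T$ plus independent $\mathcal N(0,\epsilon I)$ noise, and let $C\succ0$ be the second-moment matrix of $\hat X'-KX_T$. The best linear estimate of $X_T$ from $\hat X'$ has error matrix $(I+K^{\mathsf T}C^{-1}K)^{-1}$. By (2) and the Gaussian maximum-entropy bound,

$$\tfrac12\log\det(I+K^{\mathsf T}C^{-1}K)\le I(X_T;\hat X')\le R_n.$$

Take $\Lambda=K^{\mathsf T}C^{-1}K+\epsilon I$. Then $\frac12\log\det(I+\Lambda)\le R_n+k\epsilon/2$ and $K\Lambda^{-1}K^{\mathsf T}\preceq C$. The distortion of the codebook equals

$$\|A_1-B_1K\|_F^2+\operatorname{tr}(B_1CB_1^{\mathsf T})-\epsilon\|B_1\|_F^2 .$$

It is therefore at least the infimum in (6) at rate $R_n+k\epsilon/2$, minus $\epsilon\|B_1\|_F^2$.

It remains to check that the infimum is right-continuous at $R$. If $\frac12\log\det(I+\Lambda)\in[R,R']$, the largest eigenvalue of $\Lambda$ is at least $e^{2R/k}-1$. Multiplying $\Lambda$ by some $\alpha<1$ then restores the constraint at $R$, and $\alpha\to1$ uniformly as $R'\downarrow R$. This multiplies the objective by at most $1/\alpha$. ∎

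### D. Larger Source Alphabets

In the next theorem, a *randomized decoder* draws its output from a distribution depending on the index, and the encoder minimizes the expected value of $d_0$, as in [4].

**Theorem 4.** *Let $|\mathcal X|\ge3$ and $|\hat{\mathcal X}|\ge2$. There is no single-letter formula $F$ and constant $C$ such that $D/C\le F\le CD$ for all instances on these alphabets. The same holds for randomized decoders, and for post-processing with $|\hat{\mathcal X}_0|,|\hat{\mathcal X}_1|\ge2$.*

We use a family of instances on $\mathcal X=\{0,1,2\}$ and $\hat{\mathcal X}=\{0,1\}$. Fix $\theta>1$ and $\gamma>1$. For small $\rho>0$ put

$$p=\rho^\gamma,\qquad L=\log(1/\rho),\qquad u=\log L,\qquad R=p\,(\gamma L-u+\sqrt u).$$

Let $P(1)=\rho$ and $P(2)=p$. With $t(0)=0$, $t(1)=1$, $t(2)=\theta$, define

$$d_0(x,0)=t(x),\qquad d_0(x,1)=1/L,$$

$$d_1(0,1)=\frac1{pLu},\qquad d_1(1,1)=\frac Lp,\qquad d_1(2,0)=\frac1{p^2}.$$

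The other values of $d_1$ are zero. With post-processing, both components are binary and use these same functions. The encoder selects a codeword $\mathbf c$ that maximizes the score

$$\sum_i c_i\big(t(x_i)-1/L\big). \tag{8}$$

Informally, the letter $2$ must be marked by a one and the letter $1$ must not be. The rate only allows each $2$ to be located within about $L$ positions. The encoder, however, prefers any $\lceil\theta\rceil$ copies of the letter $1$ to a single $2$.

**Proposition 1.** *Let $\theta$ be a non-integer and $m=\lceil\theta\rceil$. In each of the three models, as $\rho\to0$:*

*(a) $D(R)\to0$ if $\gamma<m$;*

*(b) $D(R)\to\infty$ if $\gamma>m$.*

*Proof of Theorem 4.* Duplicating source or reconstruction letters does not change $D$, so it suffices to treat the alphabets above. Suppose that $F$ exists, and evaluate it on our family with $\gamma=\theta+\frac12$. The data are definable functions of $(\theta,\rho)$. Hence

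$$\Theta=\{\theta>1:\ F\to0\text{ as }\rho\to0\}$$

is definable in $(\mathbb R,+,\cdot,<,\exp)$. By Proposition 1, for every integer $j\ge1$, the set $\Theta$ contains $(j,j+\frac12)$ and is disjoint from $(j+\frac12,j+1)$. But Wilkie's theorem [13] implies that every definable subset of $\mathbb R$ is a finite union of points and intervals. This is a contradiction. ∎

*Proof of Proposition 1(a).* For small $\rho$, choose an integer $\kappa$ with $m-1<\kappa/L<\theta$. Then $L\le\kappa\le\theta L$. Divide the positions into groups of size $\kappa$, setting leftover positions to zero.

Among sequences that are constant on each group, (8) has a unique maximizer. It marks a group exactly when the group contains a $2$, or at least $m$ copies of the letter $1$. Since $\gamma<m$, a group is marked with probability at most

$$\kappa p+(\kappa\rho)^m<\alpha:=\kappa p\,(1+1/L).$$

Take as codebook all such sequences that mark at most a fraction $\alpha$ of the groups. With post-processing, make the two components equal. The codebook contains the maximizer with probability tending to one as $n\to\infty$. Its rate is at most

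$$\frac{h(\alpha)}{\kappa}\le p\Big(1+\frac1L\Big)\log\frac{e}{\kappa p}\le p\big(\gamma L-u+O(1)\big)\le R.$$

The maximizer marks every $2$. So the limiting distortion is at most

$$\frac{2\kappa p}{pLu}+\frac Lp\,\rho\big(\kappa p+(\kappa\rho)^{m-1}\big)=\frac{2\kappa}{Lu}+L\kappa\rho+L\kappa^{m-1}\rho^{m-\gamma},$$

which tends to zero. ∎

For part (b) we multicast the index. We draw $m$ conditionally independent sources that all produce the same index, and merge them into one auxiliary source with the correct law. The following lemma, proved in Appendix B, makes the merging possible.

**Lemma 1.** *Let $\mathcal A\subseteq[n]$ have density $p$ and be jointly distributed with a finite-valued $J$. Let $m\geq1$ and $0<\sigma<1$. There are jointly distributed $J'$, $\mathcal A'_1,\dots,\mathcal A'_m$ and $\mathcal B_1,\dots,\mathcal B_m$ such that:*

1. *$J'$ has the law of $J$, and given $J'$ the sets $\mathcal A'_l$ are i.i.d. with law $P_{\mathcal A|J}(\cdot|J')$;*
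2. *the sets $\mathcal B_l$ are independent of one another, each of density $\sigma$;*
3. *$\mathbb E\sum_l|\mathcal A'_l\setminus\mathcal B_l|\le np^2(e/\sigma)^m$.*

*Proof of Proposition 1(b).* Suppose the claim fails. Then along some sequence $\rho\to0$ there are codebooks, of arbitrary lengths, with rate at most $R+p$ and distortion at most a constant $C$. The asymptotic notation below refers to this sequence.

Let $\mathbf c(j)$ be the sequence entering (8), and let $\mathbf r(j)$ be the sequence judged by $d_1$. They differ only under post-processing. For a randomized decoder, both denote the vector in $[0,1]^n$ of probabilities of outputting a one. Write

$$f_x=\mathbb E[c_T(J)\,|\,X_T=x],\qquad g_x=\mathbb E[r_T(J)\,|\,X_T=x],\qquad Z=\Pr\{X_T=2\,|\,J,T\}.$$

*Step 1: the distortion constraint.* The bound on the distortion gives

$$1-g_2\le Cp,\qquad \rho g_1\le Cp/L,\qquad P(0)g_0\le CpLu. \tag{9}$$

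We claim that

$$f_2\to1,\qquad \rho f_1=o(p). \tag{10}$$

This is immediate if $\mathbf c=\mathbf r$. Under post-processing, overwrite $X_i$ by $x\in\{0,1\}$ and by $2$, and let $j$ and $j'$ be the two selected indices.

If $j\ne j'$, add the two optimality inequalities. One of them is strict, by the tie rule, so $c_i(j)=0$ and $c_i(j')=1$. If $j=j'$, then $r_i(j)+1-r_i(j')=1$. In both cases, $c_i(j)$ and $1-c_i(j')$ are at most $r_i(j)+1-r_i(j')$. Averaging gives

$$f_1\le g_1+1-g_2,\qquad 1-f_2\le g_0+1-g_2,$$

and (10) follows from (9).

*Step 2: the rate constraint.* We show that

$$\mathbb EZ^2=o(p). \tag{11}$$

Let $\mathcal A=\{i:X_i=2\}$. Since $h(p)\ge p\gamma L$,

$$\mathbb E\,h(Z)\ge\tfrac1nH(\mathcal A|J)\ge h(p)-R-p\ge p\,(u-\sqrt u-1). \tag{12}$$

For $z\in[0,1]$ and any $\delta>0$ we have $h(z)\le z\log(e/z)\le z\log(1/\delta)+\delta$. If $Z\ge L^{-1/2}$, the first inequality gives $h(Z)\le Z(1+u/2)$. Otherwise, write $r=r_T(J)$, and combine the choices $\delta=1/(Lu)$ and $\delta=p$:

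$$h(Z)\le r\Big[Z(u+\log u)+\frac1{Lu}\Big]+(1-r)\big[Z\gamma L+p\big].$$

By (9), $\mathbb Er=O(pLu)$ and $\mathbb E[(1-r)Z]=p(1-g_2)\le Cp^2$. Also $\mathbb EZ=p$. Defining $\beta$ by $\beta p=\mathbb E[Z\,\mathbb 1\{Z\ge L^{-1/2}\}]$, we obtain

$$\mathbb E\,h(Z)\le \beta p\,u/2+(1-\beta)p\,(u+\log u)+O(p).$$

Comparison with (12) gives $\beta u/2\le\sqrt u+\log u+O(1)$, so $\beta\to0$. Since $\mathbb EZ^2\le\beta p+L^{-1/2}p$, this proves (11).

*Step 3: the auxiliary source.* Apply Lemma 1 to $(\mathcal A,J)$ with $\sigma=1-(1-\rho)^{1/m}\ge\rho/m$. The set $\mathcal B=\bigcup_l\mathcal B_l$ has density $\rho$.

Put $X'_i=1$ for $i\in\mathcal B$. Elsewhere, independently, put $X_i'=2$ with probability $p/(1-\rho)$ and $X'_i=0$ otherwise. Then $\mathbf X'$ has the same law as $\mathbf X$, so the two sources have the same expected optimal score.

The optimal score for $\mathbf X'$ is surely at least the score of $\mathbf c(J')$. Since $J'$ and $J$ have the same law, the terms involving $1/L$ cancel in expectation. Hence

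$$n(\theta pf_2+\rho f_1)\ge\mathbb E\sum_{i\in\mathcal B}c_i(J'). \tag{13}$$

Let $N_i$ be the number of $l$ with $i\in\mathcal A'_l$, and let $N'_i$ be the number with $i\in\mathcal A'_l\setminus\mathcal B_l$. We have $N_i-\binom{N_i}2\le1$ always, and $N'_i=N_i$ when $i\notin\mathcal B$. As $0\le c_i\le1$, it follows that

$$c_i(J')\,\mathbb 1\{i\in\mathcal B\}\ge c_i(J')N_i-\binom{N_i}{2}-N'_i .$$

Sum over $i$ and take expectations, using parts 1 and 3 of Lemma 1. Together with (13), this gives

$$\theta pf_2+\rho f_1\ \ge\ mpf_2-\binom m2\mathbb EZ^2-p^2(em/\rho)^m. \tag{14}$$

Divide by $p$. The last term becomes $(em)^m\rho^{\gamma-m}$, which tends to zero because $\gamma>m$. By (10) and (11), the limit of (14) is $\theta\ge m$. This contradicts $m=\lceil\theta\rceil>\theta$. ∎

### E. Examples

*1) A binary source with post-processing.* Suppose that $s$ takes at least two values on $\hat{\mathcal X}_0$, and let $V$ be any test channel into $\hat{\mathcal X}_1$. Label each output letter having $V(\cdot|1)>V(\cdot|0)$ with a letter of largest $s$. Label all others with a letter of smallest $s$.

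A maximal coupling of the two rows is then supported on (4), and the mutual information is unchanged. By Theorem 2, $D(R)$ equals Shannon's function for $d_1$. Such a mismatch costs nothing, whatever the size of $\hat{\mathcal X}_1$.

*2) A phase error at the encoder.* Let $k=\ell=2$, $d_1=\|x-\hat x\|^2$ and $d_0=\|x-U\hat x\|^2$, where $U$ is a rotation by $\varphi\in[-\pi/2,\pi/2]$. Then $K=U^{\mathsf T}S$ with $S\succeq0$. With $Q=(I+\Lambda^{-1})^{-1}$, the objective in (6) is

$$2-2\cos\varphi\operatorname{tr}S+\operatorname{tr}(SQ^{-1}S).$$

It is minimized by $S=Q\cos\varphi$. The rate constraint reads $\det(I-Q)\ge e^{-2R}$, so the best $Q$ is $(1-e^{-R})I$. Therefore

$$D(R)=2\sin^2\varphi+2e^{-R}\cos^2\varphi .$$

Shannon's function is $2e^{-R}$. No codebook removes the distortion floor $2\sin^2\varphi$.

## V. Conclusion

Coupling the true source with auxiliary sources that share its codebook gives the mismatched distortion-rate function exactly for binary sources and for quadratic Gaussian problems. In both cases the answer is Shannon's minimization with one additional convex constraint on the test channel.

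A multicast version of the coupling shows why the binary case is the last finite one with such an answer. With three source letters, the optimum depends on the integer number of weak letters that outweigh a strong one, and no single-letter formula can track this dependence. This negative result concerns formulas in the sense of Definition 1. It does not exclude unbounded auxiliary alphabets, which Lapidoth's multi-letter characterization in effect uses.

## Appendix

### A. Achievability in Theorem 3

Fix a feasible pair $(K,\Lambda)$. If $G=0$, then $K=0$ and the all-zero codeword suffices.

Otherwise, project $X$ and $\tilde N$ onto the column space of $G$. This changes neither the encoder's decision nor $K(X+\tilde N)$, and it does not increase $I(X;X+\tilde N)$. The discarded component adds $\|A_1(I-\Pi)\|_F^2$ both to the distortion and to the objective. We may thus assume $\Pi=I$. Replacing $K$ by $K+\eta G^{\mathsf T}$ with small $\eta>0$, we may also assume $GK\succ0$.

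*The layers.* Diagonalizing $\Lambda^{-1/2}GK\Lambda^{-1/2}$ gives an invertible matrix $W$, with columns $w_s$, such that

$$\Lambda=\sum_s w_sw_s^{\mathsf T},\qquad GK=\sum_s\sigma_sw_sw_s^{\mathsf T},\qquad \sigma_1\ge\dots\ge\sigma_k>0 .$$

Let $Y=W^{\mathsf T}X+N$, with $N\sim\mathcal N(0,I_k)$ independent of $X$, and put $\hat X=KW^{-\mathsf T}Y$. Then $I(X;Y)=\frac12\log\det(I+\Lambda)$, and $\mathbb E\,d_1(X,\hat X)$ is the objective in (6). Moreover,

$$X^{\mathsf T}G\hat X=\sum_s\sigma_sY_s\,w_s^{\mathsf T}X. \tag{15}$$

*The codebook.* Write $Y^r=(Y_1,\dots,Y_r)$ and fix $\epsilon>0$. Apply the covering lemma layer by layer, as in successive refinement [14]. For large $n$ this gives a tree of depth $k$, with a real sequence of length $n$ at each non-root node, such that:

- there are at most $\exp\{n(I(X;Y^r)+\epsilon)\}$ nodes at depth $r$;
- with probability tending to one, some root-to-leaf path $\mathbf y$ has, jointly with $\mathbf X$, all empirical second moments within $\epsilon$ of those of $(X,Y)$.

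Delete the paths whose own second moments are not within $\epsilon$ of those of $Y$. Each remaining path gives the codeword $\hat x_i=KW^{-\mathsf T}y_i$. The rate is at most $R+\epsilon$. Distinct codewords have distinct images under $G$, so ties have probability zero.

*The encoder's choice.* Let $\tilde Y$ be the $T$-th entry of the selected path, and define

$$\delta_s=\mathbb E[\tilde Y_s\,w_s^{\mathsf T}X_T]-\mathbb E[Y_s\,w_s^{\mathsf T}X].$$

The quadratic term in (7) varies by only $O(n\epsilon)$ over the codebook. On the covering event, the encoder scores at least as well as the covering path. The complementary event contributes $o(1)$ per letter, by the Cauchy–Schwarz inequality. Hence (15) gives, for large $n$,

$$\sum_s\sigma_s\delta_s\ge-O(\epsilon). \tag{16}$$

Let $q_r(x|y^r)$ be the conditional density of $X$ given $Y^r$, and let $q_0$ be the density of $X$. By Bayes' rule, $\log(q_r/q_0)$ equals $\sum_{s\le r}y_sw_s^{\mathsf T}x$, plus a quadratic function of $x$ alone, plus a quadratic function of $y^r$ alone. Therefore

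$$\mathbb E\log\frac{q_r(X_T|\tilde Y^r)}{q_0(X_T)}=I(X;Y^r)+\sum_{s\le r}\delta_s+O(\epsilon).$$

The left side also equals $I(X_T;\tilde Y^r)-\Delta_r$, where $\Delta_r\ge0$ is the conditional relative entropy from $P_{X_T|\tilde Y^r}$ to $q_r$. By (2), $I(X_T;\tilde Y^r)\le I(X;Y^r)+\epsilon$. Thus

$$\Delta_r+\sum_{s\le r}\delta_s\le O(\epsilon),\qquad r=1,\dots,k.$$

Multiply the $r$-th inequality by $\sigma_r-\sigma_{r+1}\ge0$, where $\sigma_{k+1}=0$, and sum over $r$. Using (16), we get $\sigma_k\Delta_k\le O(\epsilon)$.

The density $q_k(\cdot|y)$ is Gaussian, with mean $Hy$ for $H=(I+\Lambda)^{-1}W$, and with covariance at most $I$. The relative entropy from any law to such a Gaussian is at least half the squared distance between their means. So

$$\mathbb E\big\|\mathbb E[X_T|\tilde Y]-H\tilde Y\big\|^2=O(\epsilon).$$

Consequently

$$\mathbb E[X_T\tilde Y^{\mathsf T}]=H\,\mathbb E[YY^{\mathsf T}]+O(\sqrt\epsilon)=\mathbb E[XY^{\mathsf T}]+O(\sqrt\epsilon).$$

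All second moments of $(X_T,\tilde Y)$ are thus within $O(\sqrt\epsilon)$ of those of $(X,Y)$. The distortion is within $O(\sqrt\epsilon)$ of the objective in (6), and a diagonal argument completes the proof. ∎

### B. Proof of Lemma 1

Let $\omega=(J,\mathcal A_1,\dots,\mathcal A_m)$ have the law $\mu$ described in part 1. Draw $\mathcal B_1,\dots,\mathcal B_m$ independently of $\omega$, with the law $Q$ described in part 2. Put $\mathcal W_l=\mathcal A_l\cup\mathcal B_l$. Given $\omega$, the likelihood ratio of $\mathcal W=(\mathcal W_l)_l$ with respect to $Q$ is

$$\lambda_\omega(\mathcal W)=\prod_l\sigma^{-|\mathcal A_l|}\,\mathbb 1\{\mathcal A_l\subseteq\mathcal W_l\}.$$

Its unconditional likelihood ratio is $\bar\lambda=\sum_\omega\mu(\omega)\lambda_\omega$.

Draw $\omega'=(J',\mathcal A'_1,\dots,\mathcal A'_m)$ from the posterior law of $\omega$ given $\mathcal W$, using fresh randomness. Then $\omega'$ has law $\mu$, so parts 1 and 2 hold. Since $\mathcal A'_l\subseteq\mathcal A_l\cup\mathcal B_l$,

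$$\sum_l|\mathcal A'_l\setminus\mathcal B_l|\le N:=\sum_l|\mathcal A_l\cap\mathcal A'_l| .$$

The triple $(\omega,\omega',\mathcal W)$ has probability mass function

$$\mu(\omega)\mu(\omega')\,Q(\mathcal W)\,\lambda_\omega(\mathcal W)\lambda_{\omega'}(\mathcal W)/\bar\lambda(\mathcal W).$$

A direct computation gives $\mathbb E_Q[\lambda_\omega\lambda_{\omega'}]=\sigma^{-N}$. Also $\mathbb E\log\bar\lambda(\mathcal W)\ge0$, because it is a relative entropy. By Jensen's inequality,

$$\mathbb EN\le\log\mathbb E\big[e^N\bar\lambda(\mathcal W)\big]=\log\mathbb E_{\mu\times\mu}\big[(e/\sigma)^N\big].$$

Under $\mu\times\mu$, each $\mathcal A_l\cap\mathcal A'_l$ has density $p^2$. Hölder's inequality, applied to the $m$ factors, gives

$$\mathbb E_{\mu\times\mu}\big[(e/\sigma)^N\big]\le\mathbb E_{\mu\times\mu}\big[(e/\sigma)^{m|\mathcal A_1\cap\mathcal A'_1|}\big]\le\big(1+p^2(e/\sigma)^m\big)^n .$$

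Taking logarithms proves part 3. ∎
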